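\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Scat}{Scat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Ntrop}{\mathrm{N}^{\mathrm{trop}}}
\newcommand{\In}{\mathrm{in}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
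\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Theta functions and averaged tropical disk counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mandel's theorem that products of theta functions, over graded Lie algebras and in any dimension, are counts of tropical disks with Lie bracket multiplicities. The idea is to average the counts over the positions of their incidence conditions. The average is a flat section of a smooth flat connection. Far from the origin, the connection becomes the scattering diagram and the section becomes the theta function. The same argument shows that the counts are invariant and that theta functions obey the wall-crossing formula.
\end{abstract}

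\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Theta functions serve in mirror symmetry as a combinatorial stand-in for counts of holomorphic disks \cite{CPS,GHKK}. Their construction has two stages: a set of initial walls is completed to a consistent scattering diagram, and one then sums over the broken lines of the completion. Mandel \cite[Thm.~3.9]{Man} showed that both stages can be replaced by one count of tropical disks, with legs on generic translates of the initial walls and with iterated Lie brackets as multiplicities. In this article we give a simpler proof of his formula in its full generality, cf.\ Theorem \ref{Main}.

Formulas of this kind go back to Gross--Pandharipande--Siebert \cite[Thm.~2.8]{GPS}, who treated classical walls in dimension two. Classical broken lines were treated in \cite{CPS}, and quantum walls in dimension two in \cite{FS}. The proof in \cite{Man} extends the method of \cite{GPS}. It factors the initial walls over a ring of square-zero variables, moves the factors into general position, and completes the diagram one collision at a time. Consistency along the boundaries of the new walls rests on an analysis of four-valent vertices \cite[\S3.3.3]{Man}, in which the signs in the Jacobi identity are imported from the classical case. One then passes to the asymptotic diagram and symmetrizes in the auxiliary variables.

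The work closest to ours is that of Leung--Ma--Young \cite{LMY}, which builds on Chan--Leung--Ma \cite{CLM} and on a proposal of Fukaya \cite{Fuk}; see also \cite{FS2}. They replace walls by Gaussian $1$-forms depending on a parameter $\hbar$, solve the Maurer--Cartan equation by a sum over trees, and recover the completion and the theta functions as $\hbar\to0$. This requires a calculus of $\hbar$-dependent forms with prescribed asymptotics. To turn their tree integrals into disk counts, they again perturb the initial diagram. We borrow from them the sum over trees, the operator which integrates a form in the direction of its degree, and the view of theta functions as flat sections.

Our contribution is to use bump forms of fixed compact support, and to read them as probability distributions for the incidence conditions. Each tree integral is then exactly the probability that a disk of that type exists. So the unperturbed sum over trees is the expected value of the tropical side of Mandel's formula, automorphism factors included. Because the supports are compact, the passage to the scattering diagram needs no estimates. Because the theta function does not depend on the distributions, the expected count equals the actual count. There are no nilpotent variables, no diagrams in general position, and no case analysis of vertices or signs. The only outside facts used are Cartan's formula, linear change of variables, and the triviality of flat connections on a vector space.

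\subsection{Outline of the paper}
In \S\ref{ScatSec} we recall scattering diagrams and broken lines, with one lemma for recognizing each. In \S\ref{DiskSec} we define the disk counts and state \textbf{Theorem \ref{Main}}. In \S\ref{AvSec} we average the counts and identify the result with a theta function, which is \textbf{Proposition \ref{Asymptotic}}. We remove the average in \S\ref{ProofSec}.

\section{Scattering diagrams and theta functions}\label{ScatSec}

\subsubsection*{Notation}
Let $N$ be a lattice of finite rank. We view elements of $M=\Hom(N,\Z)$ as linear functions on $N_\R=N\otimes\R$. A statement holds for \emph{generic} points of an affine space if it holds off a countable union of proper affine subspaces. A subscript in $N$ denotes a homogeneous component.

\subsection{Scattering diagrams}

Let $N^+$ be the set of nonzero lattice points of a strictly convex rational polyhedral cone. Fix an element of $M$ which is positive on $N^+$, and call its value $|n|$ the \emph{order} of $n$. Let $\g=\bigoplus_{n\in N^+}\g_n$ be a graded Lie algebra over $\Q$. Let $P\supset N^+$ be the set of lattice points of a convex cone, and let $A=\bigoplus_{v\in P}A_v$ be a graded $\Q$-algebra, possibly noncommutative, on which $\g$ acts by derivations with $\g_n\cdot A_v\subset A_{n+v}$. Infinite sums are understood order by order.

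For $n\in N^+$ and $m\in M$ with $m(n)=0$ we are given a subspace $\g_{n,m}\subset\g_n$, unchanged by nonzero rescaling of $m$. We require that $\g_{n,0}=0$ and
\begin{gather}
[\g_{n_1,m_1},\g_{n_2,m_2}]\subset\g_{n_1+n_2,\mu},\qquad\text{where }\mu=m_1(n_2)m_2-m_2(n_1)m_1,\label{bracket}\\
\g_{n,m}\cdot A_v=0\qquad\text{if }m(v)=0.\label{action}
\end{gather}
In particular, $\g_m^\parallel:=\prod_n\g_{n,m}$ is abelian.

\begin{rmk}
This formulation is that of \cite[Def.~1.2]{LMY}. It covers the tropical vertex, Poisson torus and quantum torus algebras. It follows from the standing hypotheses of \cite[\S2.1]{Man} if we take $\g_{n,m}$ to be the degree $n$ part of the algebra called $\g^\parallel_{n,m}$ there. Indeed, \eqref{action} is part of the definition of that algebra, and \eqref{bracket} is assumed for $\mu\neq0$. If $\mu=0$ then $m_1(n_2)=0$, and the bracket vanishes by the same definition.\footnote{A footnote in \cite{Man} suggests that the standing hypothesis on brackets could be dropped. We keep it, since it is what makes the bracket of two wall functions a wall function.}
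\end{rmk}

\begin{dfn}
A \emph{wall} is a triple $(m_\dd,\dd,g_\dd)$. Here $m_\dd\in M\setminus\{0\}$, the set $\dd\subset N_\R$ is a closed convex polyhedron of codimension one parallel to $m_\dd^\perp$, and $g_\dd\in\prod_{j\ge1}\g_{jn_\dd,m_\dd}$ for some primitive $n_\dd\in N^+\cap m_\dd^\perp$. The wall is \emph{outgoing} if $\dd+n_\dd\not\subset\dd$. A \emph{scattering diagram} $\D$ is a set of walls, only finitely many of which contribute in each order. A \emph{joint} is a point on the boundary of a wall or on two non-parallel walls.
\end{dfn}

By convexity, every ray in the direction $n_\dd$ eventually leaves an outgoing wall $\dd$ for good.

Suppose that $x$ is not a joint and that the walls through $x$ are parallel to $m^\perp$. This holds at generic points of any hyperplane parallel to $m^\perp$. Put
\[
g_x=\sum_{\dd\ni x}\sgn(m_\dd/m)\,g_\dd\ \in\ \g_m^\parallel .
\]
A path through $x$ along which $m$ decreases picks up the factor $e^{g_x}$, with later factors on the left. A diagram is \emph{consistent} if this product is trivial on every generic loop. Two diagrams are \emph{equivalent} if they have the same $g_x$ at generic points of every hyperplane.

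In proofs we fix $k$ and discard all terms of order greater than $k$. Then diagrams are finite and $G=\exp\g$ is a nilpotent group. A \emph{step function} is a locally constant function on the complement of finitely many affine hyperplanes of rational slope. A step function $\psi$ with values in $G$ or in a $\g$-module is \emph{compatible} with $\D$ if
\begin{equation}\label{compatible}
\psi(x_-)=e^{g_x}\psi(x_+)
\end{equation}
at generic points $x$ of every such hyperplane. Here $x_\pm$ are nearby points with $m(x_-)<m(x)<m(x_+)$. Thus $\D$ is consistent exactly when some $G$-valued step function is compatible with it.

An \emph{initial diagram} is a finite diagram
\[
\D_\In=\Big\{\Big(m_i,\ m_i^\perp,\ \sum_{w\ge1}g_{iw}\Big)\Big\}_{i\in I},\qquad g_{iw}\in\g_{wn_i,m_i}.
\]
A \emph{completion} of $\D_\In$, written $\Scat(\D_\In)$, is a consistent diagram obtained by adding outgoing walls. The following is standard, cf.\ \cite{KS,GHKK}, \cite[\S3.1]{CM}.

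\begin{lem}\label{Unique}
Any two completions of $\D_\In$ are equivalent.
\end{lem}

\begin{proof}
Let $\Phi,\Phi'$ be $G$-valued step functions compatible with the two completions, multiplied on the right by constants so that they agree at one point. Suppose inductively that $g_x$ and $g'_x$ agree in orders less than $j$. Discard orders greater than $j$, so that order $j$ is central. Then $\Phi'=\exp\big(\sum_{|n|=j}\phi_n\big)\Phi$ for $\g_n$-valued step functions $\phi_n$, and
\[
\phi_n(x_-)-\phi_n(x_+)=(g'_x-g_x)_n .
\]
This jump is zero on hyperplanes transverse to $n$, so $\phi_n$ is invariant under translation along $n$. On a hyperplane parallel to $n$, the jump at a generic point $x$ therefore equals the jump at $x+tn$. For large $t$, the point $x+tn$ lies on no outgoing wall with a term of degree $n$. The initial walls are the same in both diagrams, so the jump is zero.
\end{proof}

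\subsection{Broken lines and theta functions}

Let $K\subset N$ be a saturated sublattice and $\overline P$ the image of $P$ in $N/K$. Fix a section $\varphi\colon\overline P\to P$ with $P=\varphi(\overline P)+(K\cap P)$, and elements $z^{\varphi(p)}\in A_{\varphi(p)}$. Once $p$ is fixed, we assign the order $|n|$ to $A_{\varphi(p)+n}$.

\begin{dfn}
Let $p\in\overline P\setminus\{0\}$ and let $Q\in N_\R$ be generic. A \emph{broken line} with ends $(p,Q)$ is a path $(-\infty,0]\to N_\R$ with finitely many linear pieces, which ends at $Q$, avoids joints, and bends only on walls. Each piece carries an element $y\in A_v$ for some $v\ne0$, and has velocity $-v$. The unbounded piece carries $z^{\varphi(p)}$. If the piece carrying $y\in A_v$ ends in a bend at $x$, choose the normal $m$ there with $m(v)>0$. The next piece then carries a homogeneous component of $e^{g_x}y$ of degree other than $v$.

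The \emph{theta function} $\vartheta_{p,Q}$ is the sum of the elements carried by the last pieces of these broken lines. We write $\alpha_Q(p_1,\dots,p_s;p)$ for the part of $\vartheta_{p_1,Q}\cdots\vartheta_{p_s,Q}$ whose degree maps to $p\in\overline P$.
\end{dfn}

\begin{lem}\label{Recognize}
Let $\psi=z^{\varphi(p)}+\sum_{v\in\varphi(p)+N^+}\psi_v$ be a step function compatible with $\D$. Suppose that for each $v\in\varphi(p)+N^+$ and generic $x$ we have $\psi_v(x+tv)=0$ for $t\gg0$. Then $\psi(Q)=\vartheta_{p,Q}$ for generic $Q$.
\end{lem}

\begin{proof}
We compare components of degree $v$ by induction on the order. In degree $\varphi(p)$ only the straight line contributes, and in degree $0$ both sides vanish. For any other $v$, let $x$ run over the points where the ray $Q+\R_{>0}v$ crosses walls, and at each one choose the normal with $m(v)>0$. Adding up the jumps \eqref{compatible} along the ray gives
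\[
\psi_v(Q)=\sum_x\sum_{v'\ne v}\big(e^{g_x}\psi_{v'}(x_+)\big)_v .
\]
Only those $v'$ of lower order with $v-v'\in m^\perp$ contribute. They satisfy $m(v')>0$, so we may take $x_+=x+\epsilon v'$. This point is a surjective affine function of $(Q,\epsilon)$, so it is generic for generic $Q$ and suitable small $\epsilon>0$. By induction, $\psi_{v'}(x_+)$ is the sum over the broken lines ending at $x_+$ in degree $v'$. Extending these to $x$ and bending them there produces each broken line ending at $Q$ in degree $v$ exactly once.
\end{proof}

\section{Tropical disks and the main result}

\subsection{Tropical disks}\label{DiskSec}

A \emph{set of legs} is a finite set $S$ with a triple $(n_a,m_a,g_a)$ for each $a\in S$, where $m_a\neq0$ and $g_a\in\g_{n_a,m_a}$. A \emph{weight vector} $\ww$ for $\D_\In$ consists of integers $0<w_{i1}\le\dots\le w_{il_i}$ for each $i\in I$, with $l_i\ge0$. It defines the set of legs $S_\ww=\{(i,j)\}$ with triples $(w_{ij}n_i,m_i,g_{iw_{ij}})$. The group $\Aut(\ww)$ consists of the permutations of $S_\ww$ preserving $i$ and $w_{ij}$. Fix $\pp=(p_1,\dots,p_s)$ with $s\geq1$ and $p_j\in\overline P\setminus\{0\}$.

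\subsubsection{Degrees and incidence conditions}

Consider a finite tree with a root vertex of any valence, whose other vertices have valence at least three. Its unbounded edges, or \emph{legs}, are labelled by $S\sqcup\{1,\dots,s\}$ and have degrees $n_a$ and $\varphi(p_j)$. For a non-root vertex $V$, let $n_V$ be the sum of the degrees of the legs whose path to the root passes through $V$. We say that $V$ is \emph{below} these legs.

\begin{dfn}
A \emph{tropical disk} is a map from such a tree to $N_\R$, up to reparametrization, of the following form. Each leg maps to a ray in the direction of its degree. The edge from $V$ towards the root maps to a segment with displacement $-\ell_Vn_V\neq0$, where $\ell_V>0$.
\end{dfn}

Weighting each edge by the divisibility of its degree recovers the usual notion of a tree balanced away from its root.

Given $x\in N_\R$ and $c\in\R^S$, we count the disks whose root maps to $x$ and has valence at least $s$, and whose leg $a$ lies in the hyperplane $\{m_a=c_a\}$ for each $a\in S$. Since $m_a(n_a)=0$, for a fixed tree $T$ the incidence conditions are
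\begin{equation}\label{linear}
m_a(x)+\sum_{V\text{ below }a}\ell_V\,m_a(n_V)=c_a\qquad(a\in S).
\end{equation}
We abbreviate this system as $\mm(x)+\ev_T\ell=c$.

If $c-\mm(x)$ is generic, the system can be solvable only when $\ev_T$ is surjective. A branch at the root with $b$ legs in $S$ and $e$ other legs gives $b$ equations in its own unknowns. It has at most $b+e-1$ unknowns, with equality exactly when it is trivalent. Hence $e\ge1$. There are at least $s$ branches, so there are exactly $s$, and each is trivalent, has $e=1$, and has an invertible matrix. Conversely, such a tree gives one disk if the solution $\ell$ is positive, and none otherwise.

\subsubsection{Multiplicities}

From now on a \emph{tree} is a trivalent branch. It is either a single leg, or is formed by joining two trees $T_1,T_2$ at a new vertex. It is \emph{unmarked} if all its legs are in $S$, and \emph{marked} if it has exactly one other leg $*$, of degree $\varphi(p)$. Let $n_T$ be the sum of the degrees of its legs.

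For unmarked trees, start from $(m_a,g_a)$ and put
\[
m_T=m_{T_1}(n_{T_2})\,m_{T_2}-m_{T_2}(n_{T_1})\,m_{T_1},\qquad g_T=[g_{T_1},g_{T_2}].
\]
Then $m_T(n_T)=0$ and $g_T\in\g_{n_T,m_T}$. The pair $(m_T,g_T)$ is well defined up to a common sign. For marked trees, start from $\Mult(*)=z^{\varphi(p)}$ and $\kappa_*=1$. With $T_1$ unmarked and $T_2$ marked, put
\[
\Mult(T)=\sgn\big(m_{T_1}(n_{T_2})\big)\,g_{T_1}\cdot\Mult(T_2),\qquad\kappa_T=|m_{T_1}(n_{T_2})|\,\kappa_{T_2}.
\]
The multiplicity of a disk is the product of the multiplicities of its $s$ branches, ordered by their marked legs. Let $\NN_{S,\pp}(x;c)$ be the sum of the multiplicities of the disks being counted. The branches are independent, so
\begin{equation}\label{product}
\NN_{S,\pp}(x;c)=\sum_{S=S_1\sqcup\dots\sqcup S_s}\NN_{S_1,p_1}(x;c|_{S_1})\cdots\NN_{S_s,p_s}(x;c|_{S_s}).
\end{equation}

The count depends only on the signs of finitely many nonzero rational linear forms at $c-\mm(x)$, provided none of them vanishes. So for generic $c^0$ and any $Q$, the count $\NN_{S,\pp}(rQ;c)$ takes a single value for all large $r$ and all $c$ near $c^0$. Call this value $\Ntrop_{S,\pp}(Q)$, or $\Ntrop_{\ww,\pp}(Q)$ when $S=S_\ww$. It is homogeneous of degree $\sum_an_a+\sum_j\varphi(p_j)$. Let $\mathcal W_\pp(v)$ be the set of $\ww$ for which this degree is $v$.

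\begin{thm}[Main Theorem, {\cite[Thm.~3.9]{Man}}]\label{Main}
Let $\D=\Scat(\D_\In)$ and let $Q\in N_\R$ be generic. Then $\Ntrop_{\ww,\pp}(Q)$ does not depend on the generic choice of $c^0$, and for every $p\in\overline P$,
\[
\alpha_Q(p_1,\dots,p_s;p)=\sum_{u\in K\cap P}\ \sum_{\ww\in\mathcal W_\pp(\varphi(p)+u)}\frac{\Ntrop_{\ww,\pp}(Q)}{|\Aut(\ww)|}.
\]
\end{thm}

\subsection{Averaged and asymptotic scattering diagrams}\label{AvSec}

Fix $p\in\overline P\setminus\{0\}$ and an order bound $k$. Tensor $\g$ and $A$ with $\R$, which does not affect identities in $A$. Let $L$ be any set of legs, with initial diagram $\D_L=\{(m_a,m_a^\perp,g_a)\}_{a\in L}$. For each $a\in L$ choose a smooth, compactly supported probability density $\rho_a$ on $\R$.

For $\bl\in\Z_{\ge0}^L$, let $S_\bl$ consist of $l_a$ copies of each $a\in L$, and put $\bl!=\prod_al_a!$. Each copy inherits the triple and the density of $a$. If $X_S$ and $Y_S$ are invariant under relabelling, then counting subsets of $S_\bl$ gives, for any bilinear product,
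\begin{equation}\label{binomial}
\sum_\bl\frac1{\bl!}\sum_{S_\bl=S'\sqcup S''}X_{S'}Y_{S''}=\Big(\sum_\bl\frac{X_{S_\bl}}{\bl!}\Big)\Big(\sum_\bl\frac{Y_{S_\bl}}{\bl!}\Big).
\end{equation}

\subsubsection{Averaging over the incidence conditions}

Let the $c_a$, for $a\in S_\bl$, be independent random variables with densities $\rho_a$. Our object of study is the expected count
\begin{equation}\label{Theta}
\Theta(x)=\sum_\bl\frac1{\bl!}\,\E\,\NN_{S_\bl,p}(x;c).
\end{equation}
This sum is finite because of the order bound.

\begin{eg}
Let $L$ be a single triple $(n,m,g)$ with $m(\varphi(p))>0$. A disk on $S_l$ rooted at $x$ exists exactly when all $l$ numbers $c_a$ exceed $m(x)$. It is then unique, with multiplicity $g^l\cdot z^{\varphi(p)}$. Hence $\Theta(x)=\exp\big(g\int_{m(x)}^\infty\rho\big)z^{\varphi(p)}$, which passes smoothly between the two values of the theta function.
\end{eg}

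Call a tree \emph{nondegenerate} if $m_T\ne0$ in the unmarked case, or $\kappa_T\ne0$ in the marked case. Its subtrees are then nondegenerate too. For such trees define functions on $N_\R$ by
\[
f_a=\rho_a\circ m_a,\qquad f_*=1,\qquad f_T(x)=\int_0^\infty(f_{T_1}f_{T_2})(x+tn_T)\,dt.
\]
A function or form is \emph{transient along $v$} if, for each compact set $C$, it vanishes on $C+tv$ for all large $t$.

\begin{lem}\label{Support}
Each $f_T$ is smooth. If $T$ is unmarked, then $m_T$ is bounded on the support of $f_T$. If $T$ is not a single leg, then $f_{T_1}f_{T_2}$ and $f_T$ are transient along $n_T$.
\end{lem}

\begin{proof}
We use induction, single legs being clear. By nondegeneracy, one of $T_1,T_2$ is an unmarked tree $T_j$ with $m_{T_j}(n_T)\ne0$. As $m_{T_j}$ is bounded on the support of $f_{T_1}f_{T_2}$, this product is transient along $n_T$. Hence $f_T$ is smooth and transient. If $T$ is unmarked, then $m_T$ is a combination of $m_{T_1}$ and $m_{T_2}$, so it is bounded on the support of $f_{T_1}f_{T_2}$. It is also constant along $n_T$, so it is bounded on the support of $f_T$.
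\end{proof}

The determinant below is an instance of the multiplicity formulas of \cite{MR}; we compute it directly.

\begin{lem}\label{Probability}
For a marked tree $T$ we have $|\det\ev_T|=\kappa_T$. If this is nonzero, then $\kappa_Tf_T(x)$ is the probability that \eqref{linear} has a positive solution.
\end{lem}

\begin{proof}
We induct on the number of legs, allowing arbitrary degrees and normals with $m_a(n_a)=0$. For $T=*$ both sides are $1$. Otherwise choose a vertex $V$ where two legs meet, and form $T'$ by replacing $V$ and these legs with one leg of degree $n_V$.

If the legs are $a$ and $b$, the column of $V$ has entries $m_a(n_b)$ and $m_b(n_a)$ in rows $a$ and $b$, and zeros elsewhere. Expanding along it gives $\pm\det\ev_{T'}$, where the new leg has normal $m_a(n_b)m_b-m_b(n_a)m_a$. Also $\kappa_T=\kappa_{T'}$. If the legs are $a$ and $*$, the column has the single entry $m_a(n_*)$. Then $|\det\ev_T|$ and $\kappa_T$ are both obtained from their values for $T'$ by multiplying by $|m_a(n_*)|$.

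Finally, unwinding the definition gives $f_T(x)=\int_{\ell>0}\prod_a\rho_a\big((\mm(x)+\ev_T\ell)_a\big)\,d\ell$. Substitute $c=\mm(x)+\ev_T\ell$.
\end{proof}

\subsubsection{The flat connection}

Lemma \ref{Probability} gives the first formula below. The second defines a smooth $\g$-valued $1$-form:
\[
\Theta=\sum_\bl\frac1{\bl!}\sum_{T\text{ marked}}\kappa_Tf_T\Mult(T),\qquad
\omega=\sum_\bl\frac1{\bl!}\sum_{T\text{ unmarked}}f_T\,dm_T\otimes g_T .
\]
The inner sums run over nondegenerate trees whose unmarked legs are exactly $S_\bl$. The single legs contribute the closed form $\omega^\In=\sum_{a\in L}\rho_a(m_a)\,dm_a\otimes g_a$.

\begin{lem}\label{Flat}
We have $d\omega+\frac12[\omega,\omega]=0$ and $d\Theta+\omega\cdot\Theta=0$.
\end{lem}

\begin{proof}
For a form $\eta$ with values in $\g_v$ or $A_v$ which is transient along $v$, put
\[
(h\eta)(x)=\int_0^\infty(\iota_v\eta)(x+tv)\,dt.
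\]
If $\eta$ is closed, Cartan's formula gives $dh\eta=\int_0^\infty\frac{d}{dt}\eta(x+tv)\,dt=-\eta$.

Join nondegenerate trees $T_1,T_2$, with $T_1$ unmarked, to form $T$. Consider the bracket of their terms in $\omega$ or, if $T_2$ is marked, the action of the first term on the second. If $T$ is degenerate, this is zero by \eqref{bracket} or \eqref{action}. Otherwise it is transient by Lemma \ref{Support}, and $h$ sends it to the term of $T$, because
\[
\iota_{n_T}(dm_{T_1}\wedge dm_{T_2})=dm_T,\qquad\text{respectively}\qquad\iota_{n_T}dm_{T_1}=m_{T_1}(n_{T_2}).
\]
Summing with \eqref{binomial}, and applying $h$ degree by degree, we obtain
\[
\omega=\omega^\In+\tfrac12h[\omega,\omega],\qquad\Theta=z^{\varphi(p)}+h(\omega\cdot\Theta).
\]

Suppose the first equation of the lemma holds in orders less than $|n|$. The form $\eta=\frac12[\omega,\omega]_n$ involves only those orders, so $d\eta=[d\omega,\omega]_n=-\frac12[[\omega,\omega],\omega]_n=0$ by the Jacobi identity. Hence $d\omega_n=dh\eta=-\eta$. Similarly, if the second equation holds below the order of $v$, then $\eta=(\omega\cdot\Theta)_v$ satisfies $d\eta=\big((d\omega+\frac12[\omega,\omega])\cdot\Theta\big)_v=0$. Hence $d\Theta_v=dh\eta=-\eta$.
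\end{proof}

\subsubsection{The asymptotic diagram}

The finitely many hyperplanes $m_T^\perp$ appearing in $\omega$ cut $N_\R$ into open chambers, separated by relatively open facets. These depend only on $k$ and the pairs $(n_a,m_a)$. By Lemma \ref{Support} there is a constant $b$ such that the term of each $T$ in $\omega$ is supported in the \emph{slab} $|m_T|\le b$. Call a point \emph{deep} if it lies in no slab. The deep points of a chamber form a convex open set on which $\omega=0$, so $\Theta$ is constant there. These constants define a step function
\[
\Theta^\infty(Q)=\Theta(rQ),\qquad r\gg0.
\]

\begin{prop}\label{Asymptotic}
The diagram $\D_L$ has a completion. For any completion $\D$, the function $\Theta^\infty$ is compatible with $\D$ and equals $\vartheta_{p,Q}$ at generic $Q$. In particular, $\Theta^\infty$ does not depend on the densities.
\end{prop}

\begin{proof}
The flat form $\omega$ takes values in the finite-dimensional nilpotent Lie algebra generated by the $g_a$. So there is a smooth $\Phi\colon N_\R\to G$ with $d\Phi=-\omega\Phi$. Like $\Theta$, it defines a step function $\Phi^\infty$.

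Let $F\subset m^\perp$ be a facet. Take a short segment crossing $F$ from $m<0$ to $m>0$, and dilate it by a large factor. The resulting segment $\sigma$ joins deep points of the two adjacent chambers and meets only slabs parallel to $F$. Along $\sigma$, the form $\omega$ thus takes values in the abelian algebra $\g_m^\parallel$. Put $g_F=\int_\sigma\omega$. Integrating $d\Phi=-\omega\Phi$ and $d\Theta=-\omega\cdot\Theta$ along $\sigma$ gives, for $x\in F$,
\[
\Phi^\infty(x_-)=e^{g_F}\Phi^\infty(x_+),\qquad\Theta^\infty(x_-)=e^{g_F}\Theta^\infty(x_+).
\]
The first equation shows that every segment with the stated properties gives the same $g_F$. Since each $\rho_a$ has integral $1$, the element $g_F^\In=\int_\sigma\omega^\In$ is the $g_x$ of the diagram $\D_L$. Let $\D'$ be obtained from $\D_L$ by adding the walls $\big(m,\overline F,(g_F-g_F^\In)_n\big)$, for all $F$ and $n$ for which the last entry is nonzero. Both $\Phi^\infty$ and $\Theta^\infty$ are compatible with $\D'$, so $\D'$ is consistent.

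The added walls are outgoing. Indeed, suppose that $\overline F+n\subset\overline F$, so that $n\in\overline F$. Translating $\sigma$ by $tn$ with $t\geq0$ preserves $m$ and does not decrease any $|m_T|$ on it. So $\sigma+tn$ also computes $g_F$ and $g_F^\In$. For large $t$, the transient form $\omega_n-\omega^\In_n$ vanishes on $\sigma+tn$, and hence $(g_F-g_F^\In)_n=0$. Thus $\D'$ is a completion. By Lemma \ref{Unique} it is equivalent to $\D$, so $\Theta^\infty$ is compatible with $\D$.

Now let $v\in\varphi(p)+N^+$ and let $x$ be generic. For large $t$, the point $x+tv$ stays in one chamber, whose closure contains $v$. The deep points of that chamber are stable under adding $\R_{\ge0}v$, and $\Theta_v$ is transient along $v$. So $\Theta^\infty_v$ vanishes on that chamber, and Lemma \ref{Recognize} gives $\Theta^\infty(Q)=\vartheta_{p,Q}$. Two choices of densities therefore give the same $\Theta^\infty$ at generic points, hence on every chamber.
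\end{proof}

\subsection{Proof of the main theorem}\label{ProofSec}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $Q$ generic, and in particular on no rational hyperplane.

We first remove the average. Given a set of legs $S$ and $p\in\overline P\setminus\{0\}$, apply Proposition \ref{Asymptotic} with $L=S$, with $k=\sum_{a\in S}|n_a|$, and with each $g_a$ replaced by $t_ag_a$ for integers $t_a$. This multiplies the $\bl$-th term of \eqref{Theta} by $\prod_at_a^{l_a}$, and does not change the chambers or slabs. Thus $\Theta^\infty(Q)$ is a polynomial in the $t_a$ which is independent of the densities. The same then holds for its coefficient of $\prod_at_a$, which is
\[
\E\,\NN_{S,p}(rQ;c),\qquad r\gg0.
\]
If the densities are concentrated near a generic point $c^0$, this expectation is the count $\Ntrop_{S,p}(Q)$ defined using $c^0$. So that count is independent of $c^0$, and equals the expectation for every choice of densities. By \eqref{product}, $\Ntrop_{S,\pp}(Q)$ is also independent of $c^0$.

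Next fix $k$, and let $L$ be the set of pairs $(i,w)$ with $|wn_i|\le k$, with triples $(wn_i,m_i,g_{iw})$. Through order $k$, the diagram $\D_L$ is $\D_\In$ with its walls split into homogeneous terms. The vectors $\bl$ correspond to the weight vectors $\ww$ contributing through order $k$, with $S_\bl=S_\ww$ and $\bl!=|\Aut(\ww)|$. Proposition \ref{Asymptotic} and the previous paragraph give
\[
\vartheta_{p_j,Q}=\sum_\ww\frac{\Ntrop_{\ww,p_j}(Q)}{|\Aut(\ww)|}
\]
through order $k$, hence in all orders. Multiplying these identities and using \eqref{binomial} and \eqref{product}, we get
\[
\vartheta_{p_1,Q}\cdots\vartheta_{p_s,Q}=\sum_\ww\frac{\Ntrop_{\ww,\pp}(Q)}{|\Aut(\ww)|}.
\]
The elements of $P$ lying over $p\in\overline P$ are the $\varphi(p)+u$ with $u\in K\cap P$. Taking the components in these degrees proves the theorem.
\end{proof}

The compatibility statement in Proposition \ref{Asymptotic} also gives the refined Carl--Pumperla--Siebert lemma, with no appeal to the classical case.

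\begin{cor}[{\cite[Thm.~2.14]{Man}}]
Let $\D=\Scat(\D_\In)$ and let $Q_1,Q_2$ be generic. The product of the wall-crossing factors along a generic path from $Q_1$ to $Q_2$ takes $\vartheta_{p,Q_1}$ to $\vartheta_{p,Q_2}$. \qed
\end{cor}

\end{document}
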